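# Characterization of scattering amplitudes in three dimensions: at fixed energy, and by unitarity and causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions are scattering amplitudes of real potentials that are supported in a given ball of $\mathbb R^3$ and have a given smoothness. There is no smallness assumption, and no restriction on bound states or on Faddeev's exceptional points. At one fixed energy the answer is a nonlinear Paley–Wiener theorem: a unitary entire kernel is an amplitude if and only if its Faddeev extension obeys the Paley–Wiener bounds near infinity. For data at all energies, amplitudes are characterized by unitarity, Levinson's relation, and linear conditions of decay, finite range and causality. Both problems are overdetermined, yet neither answer contains a compatibility equation.

## 1. Introduction

This paper concerns the equation
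$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^3,\quad E=\kappa^2,\quad \kappa>0.\tag{1.1}$$
We fix $a>0$ and $\mu>3$ and assume that
$$v\ \text{is real},\qquad \operatorname{supp}v\subset\{|x|\le a\},\qquad \sup_{p\in\mathbb R^3}\langle p\rangle^{\mu}|\hat v(p)|<\infty .\tag{1.2}$$
Here $\hat v(p)=(2\pi)^{-3}\int e^{ipx}v(x)dx$ and $\langle p\rangle=1+|p|$. For $k,l\in\mathbb C^3$ we write $kl=\sum k_jl_j$, and $|k|$ is the Hermitian norm.

The scattering amplitude $f$ of (1.1), defined in (2.1) below, is a function on
$$\mathcal M_E=\{k,l\in\mathbb R^3:\ k^2=l^2=E\}.$$
The corresponding scattering matrix is the operator
$$(Su)(l)=u(l)-\frac{\pi i}{\kappa}\int_{|m|=\kappa}u(m)f(m,l)\,dm.\tag{1.3}$$

The potential depends on three variables. The amplitude depends on four at fixed energy, and on five if the energy varies. Most kernels with unitary $S$ are therefore not amplitudes.

**Problem 1.** Describe the functions on $\mathcal M_E$, for one fixed $E>0$, that are amplitudes of potentials (1.2).

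**Problem 2.** Describe the functions on $\bigcup_{E>0}\mathcal M_E$ that are amplitudes of such potentials, in terms of their direct physical properties.

In the Born approximation $f(k,l)\approx\hat v(k-l)$, Problem 1 is easy. Put $\Sigma_\kappa=\{k\in\mathbb C^3:k^2=\kappa^2\}$. The function $F(k,l)=\hat v(k-l)$ is holomorphic on $\Sigma_\kappa\times\Sigma_\kappa$ and satisfies
$$|F(k,l)|\le Ce^{a|\operatorname{Im}(k-l)|},\qquad\text{and}\qquad |F(k,l)|\le C\langle k-l\rangle^{-\mu}\ \text{ if }\operatorname{Im}k=\operatorname{Im}l.\tag{1.4}$$
Conversely, a holomorphic function with these bounds is constant on the conics $k-l=p$, by Liouville's theorem. The Paley–Wiener theorem then gives the support of $v$. Thus a growth condition alone removes the extra variable.

For the nonlinear problem at fixed energy, uniqueness and reconstruction go back to [HN], [SU], [No1], [Na], [No2]. Novikov [No3] used the $\bar\partial$-equation to obtain a stable approximate reconstruction at high energy. Recent stability results include [LTS] and [WL]. These results start from data that are known to come from a potential.

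In one dimension, characterization is part of Marchenko's theory [Ma]. In three dimensions, with data at all energies, Faddeev [F] found an analyticity condition on the solution $h_\gamma$ of an integral equation built from $f$. This approach was developed in [HN] and [W]. Newton [Ne2] requires instead that the potential produced by his inversion procedure be independent of the incident direction. The $\bar\partial$-approach [BC], [NA], [HN] imposes equations on data in the complex domain. All these conditions are nonlinear in $f$.

At fixed energy, the sufficiency results known to us solve the $\bar\partial$-problem in the whole complex domain. They therefore need a small norm or other control of the exceptional points; see [HN], [No1] and, in dimension two, [GN].

A separate line of work asks whether unitarity and dispersion relations can replace the Schrödinger equation; see [vK], [K], [BGKT]. The solutions found in [CDD] show that some counting condition must be expected there.

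We solve both problems for potentials of arbitrary size.

1. A function $f$ on $\mathcal M_E$ is an amplitude if and only if $S$ is unitary, $f$ extends holomorphically to $\Sigma_\kappa\times\Sigma_\kappa$, and its Faddeev extension $H$ exists and satisfies (1.4) for large $|k|$. Here $H$ is obtained from $f$ by a linear Fredholm equation. Nothing is assumed about $H$ for bounded $k$, or about its limit at infinity. This is Theorem 1 of Section 7.

2. A function $f$ on $\bigcup\mathcal M_E$ is an amplitude if and only if it satisfies unitarity, the bound $|f|\le C\langle k-l\rangle^{-\mu}$, a finite range condition, a causality condition, and Levinson's relation. The three middle conditions are linear in $f$, and the last is a single numerical identity. No auxiliary equation has to be solved. This is Theorem 2 of Section 7.

In both cases we read off a candidate potential from the behaviour of the data at infinity, and then prove that its amplitude is $f$. We never construct the wave functions from the data, and this is why exceptional points do no harm. The main new steps are a Liouville theorem in a neighbourhood of infinity (Proposition 1) and the derivation of Faddeev's analyticity from causality by counting zeros (Proposition 2).

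Section 2 contains preliminaries. Sections 3 and 4 treat fixed energy, and Sections 5 and 6 treat all energies. The theorems are stated and deduced in Section 7. The lemmas and propositions are proved in Sections 8–12.

## 2. Scattering data and Faddeev's equation

Throughout, $C$ and $c$ denote positive constants. For an operator $G$ on $L^2(|x|\le a)$ with $I+vG$ invertible, put
$$T[G](k,l)=(2\pi)^{-3}\int e^{-ilx}\big((I+vG)^{-1}(ve^{ik\,\cdot})\big)(x)\,dx,\qquad f_\kappa=T[G_\kappa].\tag{2.1}$$
Here $G_\kappa$ is convolution with $e^{i\kappa|x|}/(4\pi|x|)$, $\kappa\in\mathbb C$, and $k,l\in\Sigma_\kappa$. For real $\kappa\ne0$ the operator $I+vG_\kappa$ is invertible, by Rellich's theorem and unique continuation. The amplitude on $\mathcal M_E$ is $f_{\sqrt E}$.

The constructions that follow apply to any holomorphic kernel $f$ on $\Sigma_\kappa\times\Sigma_\kappa$, whether or not it comes from a potential. For $\kappa>0$ such a kernel is determined by its values on $\mathcal M_E$.

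Let $\gamma\in\mathbb S^2$, and let $e(\varphi)$ run over the real unit circle orthogonal to $\gamma$. For $g$ holomorphic on $\Sigma_\kappa$ and $\alpha,\beta\in\mathbb C$ define
$$\nu^\gamma_{\alpha,\beta}(g)=\pi i\int_\alpha^\beta dt\int_0^{2\pi}g\big(t\gamma+(\kappa^2-t^2)^{1/2}e(\varphi)\big)\,d\varphi.\tag{2.2}$$
The inner integral is independent of the choice of root and is entire in $t$. Hence $\nu^\gamma_{\alpha,\beta}+\nu^\gamma_{\beta,\beta'}=\nu^\gamma_{\alpha,\beta'}$. Integrating along the straight segment, we regard (2.2) as a compactly supported complex measure.

For $\kappa>0$ and $-\kappa\le\alpha\le\beta\le\kappa$, this measure is $\pi i/\kappa$ times surface measure on the zone $\alpha\le m\gamma\le\beta$ of the real sphere. We write $\nu^{\rm tot}=\nu^\gamma_{-\kappa,\kappa}$, so that $\nu^{\rm tot}(g)=\pi i\kappa\int_{\mathbb S^2}g(\kappa\theta)d\theta$.

For a linear combination $\nu$ of such measures put $(g\circ_\nu g')(k,l)=\int g(k,m)g'(m,l)\,d\nu(m)$. The equation
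$$h=f+h\circ_\nu f\tag{2.3}$$
has Fredholm determinant
$$d(f,\nu)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[f(m_i,m_j)]_{i,j=1}^n\,d\nu(m_1)\cdots d\nu(m_n).\tag{2.4}$$
The first minor $d(f,\nu;k,l)$ is the same series with each matrix bordered by the row $f(k,\cdot)$ and the column $f(\cdot,l)$. If $d(f,\nu)\ne0$, then (2.3) has the unique solution $R(f,\nu)=d(f,\nu;\cdot,\cdot)/d(f,\nu)$. It is holomorphic and also satisfies $h=f+f\circ_\nu h$.

The operator identity $I-B-B'=(I-B)(I-(I-B)^{-1}B')$ gives
$$d(f,\nu+\nu')=d(f,\nu)\,d(R(f,\nu),\nu'),\qquad R(f,\nu+\nu')=R(R(f,\nu),\nu'),\tag{2.5}$$
whenever the terms are defined.

Put $f^\dagger(k,l)=\overline{f(\bar l,\bar k)}$. For $\kappa>0$, formula (1.3) gives
$$\det S=d(f,\nu^{\rm tot}),\qquad S\ \text{is unitary}\iff f^\dagger=R(f,\nu^{\rm tot}).\tag{2.6}$$

For $\kappa>0$, Faddeev's functions are
$$h_\gamma(k,l)=R(f,\nu^\gamma_{k\gamma,\kappa})(k,l),\qquad (k,l)\in\mathcal M_E,\tag{2.7}$$
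$$H(k,l)=H_{\operatorname{Im}k}(k,l),\qquad H_\eta=R(f,\nu_\eta),\qquad \nu_\eta=\nu^{\eta/|\eta|}_{i|\eta|,\kappa},\quad \eta\in\mathbb R^3\setminus0.\tag{2.8}$$
Formula (2.7) is equation (2.20) of [No3], and (2.8) is its continuation to complex $k$. We say that $H$ *exists* at $k$ if $d(f,\nu_{\operatorname{Im}k})\neq0$.

The set $C_\eta=\{m\in\Sigma_\kappa:\operatorname{Im}m=\eta\}$ is a circle of radius $(E+|\eta|^2)^{1/2}$, which we parametrize by the angle $\varphi$.

**Lemma 1.** *For $g$ holomorphic on $\Sigma_\kappa$, the differential of $\nu_\eta(g)$ in $\eta$ is*
$$d_\eta\nu_\eta(g)=\frac{\pi i}{|\eta|}\int_{C_\eta}g(m)\,(\bar m\,d\eta)\,d\varphi.\tag{2.9}$$
*Consequently, on $\Sigma_\kappa\setminus\mathbb R^3$,*
$$\bar\partial_k\,\nu_{\operatorname{Im}k}(g)=-\frac{\pi}{2|\operatorname{Im}k|}\int_{C_{\operatorname{Im}k}}g(m)\,\big((m-k)\,d\bar k\big)\,d\varphi.\tag{2.10}$$
*If $S$ is unitary, then $H_\eta^\dagger=H_{-\eta}$.*

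**Lemma 2.** *Let $v$ satisfy* (1.2) *and let $\kappa>0$. Then $f_\kappa$ is holomorphic on $\Sigma_\kappa\times\Sigma_\kappa$ and $S$ is unitary. For large $|k|$, the function $H$ exists and satisfies* (1.4) *for all $l\in\Sigma_\kappa$. For such $k$ and each $r>0$,*
$$|H(k,l)|\le C_r\langle k-l\rangle^{-\mu},\qquad |H(k,l)-\hat v(k-l)|\le C_r|k|^{-1}\qquad\text{if }|\operatorname{Im}(k-l)|\le r.\tag{2.11}$$

Lemmas 1 and 2 are proved in Section 8. They restate known facts [F], [BC], [HN] in the form we need.

## 3. The $\bar\partial$-equation for $H$ and the limits of $H$ at infinity

In Sections 3 and 4 the energy is fixed. Put $\Omega_L=\{k\in\Sigma_\kappa:|k|\ge L\}$. Since $|k|^2=E+2|\operatorname{Im}k|^2$, this set is a union of circles $C_\eta$ when $L>\kappa$. We make the following assumption.

**(PW)** *$S$ is unitary and $f$ extends holomorphically to $\Sigma_\kappa\times\Sigma_\kappa$. For some $L_0>\kappa$, the function $H$ exists on $\Omega_{L_0}$ and satisfies* (1.4) *on $\Omega_{L_0}\times\Sigma_\kappa$.*

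We enlarge $L_0$ when convenient. By (2.5), $H_{\eta}-H_{\eta'}=H_\eta\circ_{\nu_\eta-\nu_{\eta'}}H_{\eta'}$, and so
$$d_\eta H_\eta=H_\eta\circ_{d_\eta\nu_\eta}H_\eta.\tag{3.1}$$
Together with (2.10), this shows that the $\bar\partial$-equation of [BC], [HN] holds automatically:
$$\bar\partial_kH(k,l)=-\frac{\pi}{2|\operatorname{Im}k|}\int_{C_{\operatorname{Im}k}}H(k,m)H(m,l)\,\big((m-k)\,d\bar k\big)\,d\varphi,\qquad \bar\partial_lH=0.\tag{3.2}$$
The second bound in (1.4) gives
$$\frac1{|\operatorname{Im}k|}\int_{C_{\operatorname{Im}k}}|H(k,m)|\,|m-k|\,d\varphi\le C|k|^{-2}.\tag{3.3}$$

For $p\in\mathbb C^3$ with $p^2\ne0,4E$, let $Z_p=\{(k,l)\in\Sigma_\kappa\times\Sigma_\kappa:k-l=p\}$. Choose $\zeta_\pm\in\mathbb C^3$, locally holomorphic in $p$, with $\zeta_\pm p=\zeta_\pm^2=0$ and $2\zeta_+\zeta_-=1$. Then
$$k=p/2+\lambda\zeta_++\lambda^{-1}(E-p^2/4)\zeta_-,\qquad\lambda\in\mathbb C\setminus0,\tag{3.4}$$
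parametrizes $Z_p$. These are the coordinates of [No3], up to scaling, extended to complex $p$. We call $\lambda=\infty$ and $\lambda=0$ the *ends* of $Z_p$.

**Lemma 3.** *Assume* (PW). *There is a potential $v$ satisfying* (1.2) *such that $H$ tends to $\hat v(p)+b(p)$ and $\hat v(p)-b(p)$ at the two ends of $Z_p$. Here $b$ is defined up to sign, and $b^2$ extends to an entire function on $\mathbb C^3$.*

Lemma 3 is proved in Section 9.

## 4. Comparison of $f$ with the amplitude of $v$

Let $v$ be the potential of Lemma 3. Denote its amplitude by $\tilde f$ and the corresponding kernels (2.8) by $\tilde H_\eta$. Define
$$w_{\eta,\eta'}=H_\eta-\tilde H_{\eta'}+H_\eta\circ_{\nu_{\eta'}-\nu_\eta}\tilde H_{\eta'},\qquad W(k,l)=w_{\operatorname{Im}k,\operatorname{Im}l}(k,l),\tag{4.1}$$
$$\Lambda_L(q)=\sup\{|W(k,l)|:\ k,l\in\Omega_L,\ \operatorname{Im}(k-l)=q\}.$$
If $f$ came from a potential, $W$ would be Alessandrini's integral [A] of the difference of the potentials against two Faddeev solutions. Formula (4.1) makes sense without that knowledge.

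**Lemma 4.** *Assume* (PW). *For $L_0$ large, $W$ is smooth on $\Omega_{L_0}\times\Omega_{L_0}$ and has the following properties for all $L\ge L_0$, with $C$ independent of $L$.*

(i) *$\Lambda_L(q)\le Ce^{C|q|}$.*

(ii) *On $\Omega_L\times\Omega_L$, with $q=\operatorname{Im}(k-l)$,*
$$|\bar\partial_kW|\le C|k|^{-2}\Lambda_L(q),\qquad |\bar\partial_lW|\le C|l|^{-2}\Lambda_L(q).$$

(iii) *$W$ tends to $b(p)$ and $-b(p)$ at the two ends of $Z_p$, and $b^2$ is entire.*

(iv) *If $W=0$ on $\Omega_L\times\Omega_L$, then $f=\tilde f$.*

**Proposition 1.** *A smooth function $W$ with properties* (i)–(iii) *vanishes on $\Omega_L\times\Omega_L$ for all large $L$.*

Lemma 4 is proved in Section 9 and Proposition 1 in Section 10. The difficulty in Proposition 1 is that some conics $Z_p$ leave $\Omega_L\times\Omega_L$, and we have no information outside this set. We overcome it by using complex $p$ and a very slowly varying Gaussian weight.

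## 5. Analyticity of $h_\gamma$ from unitarity and causality

Now let $f_\kappa$ be a function on $\mathcal M_{\kappa^2}$ for each $\kappa>0$, with scattering matrix $S(\kappa)$. Extend the family to negative $\kappa$ by
$$f_{-\kappa}(k,l)=\overline{f_\kappa(l,k)}.$$
We use five conditions.

**(A) Unitarity.** $S(\kappa)$ is unitary for all $\kappa>0$.

**(B) Decay.** $|f_\kappa(k,l)|\le C\langle k-l\rangle^{-\mu}$ for real $k,l$ and $\kappa\ge1$.

**(C) Finite range.** There are an open set $U\supset\{\operatorname{Im}\kappa\ge0\}$ and a polynomial $P$ with no zeros in $\mathbb R\setminus0$ such that $P(\kappa)f_\kappa(k,l)$ extends holomorphically to $\{\kappa\in U,\ k,l\in\Sigma_\kappa\}$. For some $R_0$,
$$|f_\kappa(k,l)|\le Ce^{a(|\operatorname{Im}k|+|\operatorname{Im}l|)},\qquad \operatorname{Im}\kappa\ge0,\quad|\kappa|\ge R_0.$$

**(D) Causality.** $|f_{i\tau}(i\tau\theta,i\tau\omega)|\le Ce^{a\tau|\theta-\omega|}$ for $\theta,\omega\in\mathbb S^2$ and $\tau\ge R_0$.

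The number $a|\theta-\omega|$ is the largest lead, over a path through the origin, that a path can gain by turning from direction $\theta$ to direction $\omega$ inside the ball. Condition (D) expresses that no scattered signal arrives earlier than this.

The last condition requires two definitions. By (B) and Schur's test, $\|S(\kappa)-I\|\le C/\kappa$ for $\kappa\ge1$. The *total phase* $\delta(\kappa)$ is the continuous function on $(0,\infty)$ such that
$$\det S(\kappa)=e^{2i\delta(\kappa)},\qquad 2i\delta(\kappa)=\operatorname{Tr}\log S(\kappa)\ \text{ for large }\kappa,$$
with the principal logarithm.

The *multiplicity* $n(\kappa_0)$ is the least integer $n\ge0$ for which all the functions
$$(\kappa-\kappa_0)^n\det[f_\kappa(k_i,l_j)]_{i,j=1}^r,\qquad r=1,2,\dots,$$
are bounded for $\kappa$ near $\kappa_0$ and bounded $k_i,l_j\in\Sigma_\kappa$. For a simple pole it is the rank of the residue. Put
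$$N=\sum_{\operatorname{Im}\kappa_0>0}n(\kappa_0)+\tfrac12n(0).$$

**(E) Levinson's relation.** $N<\infty$ and $\delta(+0)=\pi N$.

We do not assume that the poles are simple or purely imaginary, or that their residues have a sign.

**Lemma 5.** *Assume* (C) *and* (D), *and fix $\gamma\in\mathbb S^2$ and $r>0$. For $\xi\in\mathbb C^3$ with $\xi\gamma=0$ put $m(\xi)=\xi+\kappa(1-\xi^2/\kappa^2)^{1/2}\gamma$. Then $f_\kappa(m(\xi),m(\xi'))$ is bounded for $|\xi|,|\xi'|\le r$, $\operatorname{Im}\kappa\ge0$ and $|\kappa|\ge\max(R_0,2r)$.*

A *line of radius $\rho$* is a family of pairs
$$(k,l)=(\xi+s\gamma,\ \xi'+s\gamma),\quad s\in\mathbb R,\qquad \xi,\xi'\in\mathbb R^3,\quad\xi\gamma=\xi'\gamma=0,\quad|\xi|=|\xi'|=\rho.\tag{5.1}$$
Along it, $\kappa=\kappa(s)=(\rho^2+s^2)^{1/2}$.

**Proposition 2.** *Assume* (A)–(D) *and $N<\infty$. Then $\delta(+0)\le\pi N$. If equality holds, there is $\rho_0$ with the following property. On every line of radius $\rho\ge\rho_0$, the function $s\mapsto h_\gamma(k,l)$ extends to a bounded holomorphic function in $\operatorname{Im}s>0$, continuous up to the real axis.*

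**Lemma 6.** *The amplitude of a potential* (1.2) *satisfies* (A)–(D) *and $\pi N\le\delta(+0)<\infty$.*

Lemma 6 is proved in Section 8. Its last assertion is a form of Newton's three-dimensional Levinson theorem [Ne1]. Lemma 5 and Proposition 2 are proved in Section 11.

## 6. Determination of $f$ by its high-energy limit

Put $Q_\gamma=h_\gamma-f$ for real $k,l$.

**Lemma 7.** *Assume* (A)–(C). *For large $\kappa$ the functions $h_\gamma$ exist. There is an integer $n_0$ such that*
$$|Q_\gamma|\le C\kappa^{-1},\qquad |\partial_sQ_{\pm\gamma}|\le C\kappa^{n_0}\ \text{ along the lines (5.1)}.\tag{6.1}$$
*If $\tilde f$ also satisfies* (A)–(C), *then for large $\kappa$*
$$|Q_\gamma-\tilde Q_\gamma|\le C\kappa^{-1}\sup_{\mathcal M_{\kappa^2}}|f-\tilde f|.\tag{6.2}$$

**Proposition 3.** *Assume* (A)–(E).

(a) *There is a potential $v$ satisfying* (1.2) *such that $f_\kappa(k,l)=\hat v(k-l)+O(\kappa^{-1}\log\kappa)$, uniformly for real $k,l$, as $\kappa\to+\infty$.*

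(b) *Two families that satisfy* (A)–(E) *and have the same $v$ coincide.*

Lemma 7 and Proposition 3 are proved in Section 12.

## 7. Characterization of $f$ on $\mathcal M_E$ and on $\bigcup_E\mathcal M_E$

**Theorem 1.** *Let $a>0$, $\mu>3$ and $E>0$. A function $f$ on $\mathcal M_E$ is the scattering amplitude of a potential satisfying* (1.2) *if and only if it satisfies* (PW). *The potential is unique, and $\hat v(p)$ is the limit of $H$ at either end of $Z_p$.*

*Proof.* Lemma 2 gives necessity and the formula for $\hat v$. Conversely, assume (PW) and take $v$ from Lemma 3. By Lemma 4 and Proposition 1, $W=0$ on $\Omega_L\times\Omega_L$ for large $L$. By Lemma 4(iv), $f$ is the amplitude of $v$. ∎

**Theorem 2.** *Let $a>0$ and $\mu>3$. A function $f$ on $\bigcup_{E>0}\mathcal M_E$ is the scattering amplitude of a potential satisfying* (1.2) *if and only if it satisfies* (A)–(E). *The potential is unique.*

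*Proof.* Necessity follows from Lemma 6 and the inequality in Proposition 2. Conversely, assume (A)–(E), take $v$ from Proposition 3(a), and let $\tilde f$ be its amplitude. Then $\tilde f$ satisfies (A)–(E). By (8.4) its high-energy limit is $\hat v$, which also shows that an amplitude determines its potential. Proposition 3(b) gives $f=\tilde f$. ∎

**Corollary 1.** *In either theorem, the stated conditions imply the reciprocity relation $f(k,l)=f(-l,-k)$. They hold for every $\mu$ if and only if $f$ is the amplitude of a real $C^\infty$ potential supported in $\{|x|\le a\}$.*

Indeed, every amplitude (2.1) is reciprocal, and by uniqueness the potential does not depend on $\mu$.

**Remark 1.** The decay in (PW) cannot be omitted. For $\alpha\in\mathbb R$, the constant kernel $f=(\alpha+2\pi^2i\kappa)^{-1}$ is unitary and has $H=(\alpha-2\pi^2|\operatorname{Im}k|)^{-1}$. It satisfies (PW) with $\mu=1$. It is not the amplitude of a potential (1.2), because $H\to0$ while $f\neq0$.

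**Remark 2.** Condition (E) cannot be omitted for any $\mu$. If $2j\ge\mu$, the family $f_\kappa=(1+\kappa^{2j}+2\pi^2i\kappa)^{-1}$ satisfies (A)–(D), is nonzero, and has high-energy limit zero. This example is in the spirit of [CDD].

## 8. Proofs of Lemmas 1, 2 and 6

*Proof of Lemma 1.* For real $s\in(-\kappa,\kappa)$, differentiation of the integral over the cap $\{m\gamma>s\}$ with respect to $(\gamma,s)$ gives
$$d\,\nu^\gamma_{s,\kappa}(g)=\pi i\int_0^{2\pi}g(m)\,(m\,d\gamma-ds)\,d\varphi,\qquad m=s\gamma+(\kappa^2-s^2)^{1/2}e(\varphi).$$
Both sides are entire in $s$. For $s=i\tau$ and $\eta=\tau\gamma$ we have $\bar m\,d\eta=\tau(m\,d\gamma-ds)$, which proves (2.9).

To obtain (2.10), use $\bar\partial\operatorname{Im}k=-d\bar k/(2i)$, $\bar k\,d\bar k=0$ and $\bar m-\bar k=m-k$.

Finally, conjugate (2.3) and apply (2.5) and (2.6):
$$H_\eta^\dagger=R(f^\dagger,-\nu^\gamma_{-i\tau,\kappa})=R(f,\nu^\gamma_{-\kappa,-i\tau})=H_{-\eta}.\qquad∎$$

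*Proof of Lemma 2.* Let $\Pi_\nu$ be the trace class operator on $L^2(|x|\le a)$ with kernel $(2\pi)^{-3}\int e^{im(x-y)}d\nu(m)$. Put $D(\kappa)=\det_2(I+vG_\kappa)$. If $D(\kappa)\ne0$ and $G=G_\kappa-\Pi_\nu$, then cyclicity of determinants and the resolvent identity give
$$\det{}_2(I+vG)=D(\kappa)\,d(f_\kappa,\nu)\,e^{\operatorname{Tr}v\Pi_\nu},\qquad T[G]=R(f_\kappa,\nu).\tag{8.1}$$
We have $G_{-\kappa}=G_\kappa-\Pi_{\nu^{\rm tot}}$, and $f_{-\kappa}=f_\kappa^\dagger$ for $\kappa>0$. Hence $S$ is unitary by (2.6).

Faddeev's Green function is
$$G^\eta(x)=(2\pi)^{-3}\int_{\mathbb R^3+i\eta}\frac{e^{imx}\,dm}{m^2-E}.$$
Write $m=m_\perp+t\eta/|\eta|$, and deform the line $\operatorname{Im}t=|\eta|$ into the contour that defines $G_\kappa$. The pole $t=(E-m_\perp^2)^{1/2}$ is crossed exactly when $m_\perp^2<E+|\eta|^2$. It contributes $-\pi i\,e^{imx}/t$, and $dm_\perp/t=-dt\,d\varphi$. Thus $G^\eta=G_\kappa-\Pi_{\nu_\eta}$. By (8.1), $H_\eta=T[G^\eta]$ whenever $I+vG^\eta$ is invertible.

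Fix a radial $\chi\in C_0^\infty$ equal to $1$ for $|x|\le2a$. Let $G$ be a convolution operator, put $g(x)=\chi(x)e^{-ikx}G(x)$, and suppose that convolution with $g$ has Fourier multiplier bounded by a small number $\epsilon$. Then $I+vG$ is invertible and
$$T[G](k,l)=\hat u(k-l),\qquad u=v-v\,(g*u).\tag{8.2}$$
Since $\mu>3$, the functions that are $O(\langle p\rangle^{-\mu})$ form a convolution algebra. Iterating (8.2) gives
$$|\hat u(p)-\hat v(p)|\le C\epsilon\langle p\rangle^{-\mu},\qquad p\in\mathbb R^3.\tag{8.3}$$
In particular, $u$ is uniformly bounded. It is supported in $\{|x|\le a\}$, so $|\hat u(p)|\le Ce^{a|\operatorname{Im}p|}$. Multiplication by $\chi(x)e^{-x\operatorname{Im}p}$ extends (8.3), and the decay of $\hat v$, to each strip $|\operatorname{Im}p|\le r$.

It remains to estimate $\epsilon$ for $G=G^{\eta}$ and $k\in C_\eta$. For $y\in\mathbb R^3$,
$$|(y+i\eta)^2-E|=\big|y^2-E-|\eta|^2+2iy\eta\big|\ge c|\eta|\operatorname{dist}(y,\operatorname{Re}C_\eta).$$
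The reciprocal of the distance to a circle is uniformly integrable over unit balls of $\mathbb R^3$. Convolution with $\hat\chi$ therefore gives $\epsilon\le C/|\eta|$. This proves (1.4) and (2.11). ∎

*Proof of Lemma 6.* The multiplier of $\chi G_\kappa$ is
$$\int_0^\infty\chi(r)e^{i\kappa r}\,\frac{\sin(|p|r)}{|p|}\,dr.$$
One integration by parts bounds it by $C/|\kappa|$ for $\operatorname{Im}\kappa\ge0$. Hence $\|vG_\kappa\|\le C/|\kappa|$ there, and (C) follows from (2.1) and the analytic Fredholm theorem. For real $k,l$, estimate (8.3) gives
$$|f_\kappa(k,l)-\hat v(k-l)|\le C\kappa^{-1}\langle k-l\rangle^{-\mu}\tag{8.4}$$
for large $\kappa$. This implies (B), and (A) is part of Lemma 2.

For $\kappa=i\tau$ and $k=i\tau\theta$ we have $g=\chi e^{-\tau(|x|-\theta x)}/(4\pi|x|)$, whose $L^1$ norm tends to $0$ as $\tau\to\infty$. So (8.2) gives (D).

Let $Ku=(2\pi)^{-3}\sum_{j=1}^rve^{ik_jx}\int e^{-il_jy}u(y)dy$. Then
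$$D(\kappa)\det[\delta_{ij}+zf_\kappa(k_i,l_j)]=\det{}_2(I+vG_\kappa+zK)\,e^{z\operatorname{Tr}K},$$
and the right side is entire in all variables. Taking the coefficient of $z^r$, we find $n(\kappa_0)\le\operatorname{ord}_{\kappa_0}D$.

For large $|\kappa|$ with $\operatorname{Im}\kappa\ge0$, define $\log D$ by its power series in $vG_\kappa$. By (8.1),
$$\log D(-\kappa)-\log D(\kappa)=2i\delta(\kappa)+\frac{i\kappa}{2\pi}\int v\,dx\tag{8.5}$$
for large $\kappa>0$. No multiple of $2\pi i$ appears: replace $v$ by $zv$, $0\le z\le1$, and use continuity in $z$. The right side of (8.5) is a continuous logarithm of $D(-\kappa)/D(\kappa)$ on all of $(0,\infty)$. The argument principle on a large upper half-disc, indented at $0$, now gives
$$\sum_{\operatorname{Im}\kappa_0>0}\operatorname{ord}_{\kappa_0}D+\tfrac12\operatorname{ord}_0D=\delta(+0)/\pi.$$
Hence $\pi N\le\delta(+0)$. ∎

## 9. Proofs of Lemmas 3 and 4

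*Proof of Lemma 3.* Regard $H$ as a function of $(\lambda,p)$ through (3.4). For large $|\lambda|$, formulas (1.4), (3.2) and (3.3) give
$$|H|\le C,\qquad|\bar\partial_\lambda H|\le C|\lambda|^{-2},\qquad|\bar\partial_pH|\le C|\lambda|^{-1},$$
locally uniformly in $p$.

The Cauchy transform of $\bar\partial_\lambda H$ over the exterior of a large disc tends to $0$ at infinity. The difference between $H$ and this transform is bounded and holomorphic near $\lambda=\infty$. Thus $H$ has a locally uniform limit $u_+(p)$, which is holomorphic by the third estimate. The same argument gives a limit $u_-(p)$ at $\lambda=0$.

Continuation in $p$ can only interchange $u_+$ and $u_-$. So $u=(u_++u_-)/2$ and $b^2=(u_+-u_-)^2/4$ are single valued. By (1.4) they are locally bounded on $\mathbb C^3$, and hence entire. Moreover $|u(p)|\le Ce^{a|\operatorname{Im}p|}$, and $|u(p)|\le C\langle p\rangle^{-\mu}$ for real $p$.

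For real $p=k-l$, Lemma 1 gives $\overline{H(k,l)}=H(\bar l,\bar k)$. Therefore $\overline{u(p)}=u(-p)$. By the Paley–Wiener theorem, $u=\hat v$ with $v$ as in (1.2). ∎

*Proof of Lemma 4.* The Fredholm series depend smoothly on $\eta$, so $W$ is smooth. Put $\eta=\operatorname{Im}k$, $\eta'=\operatorname{Im}l$ and $q=\eta-\eta'$. By Lemma 1, $\tilde H_{\eta'}(m,l)=\overline{\tilde H(\bar l,\bar m)}$. So this kernel satisfies (1.4) and (2.11), with $|l|^{-1}$ in place of $|k|^{-1}$, for all $m\in\Sigma_\kappa$.

Join $\eta$ to $\eta'$ by a path of length at most $3|q|$ on which $|\eta''|\ge\min(|\eta|,|\eta'|)$. By (2.9), the last term of $W$ in (4.1) is bounded by
$$C|q|\,\sup_{\eta''}\int_{C_{\eta''}}|H(k,m)|\,|\tilde H_{\eta'}(m,l)|\,d\varphi.$$
This is at most $Ce^{C|q|}$, which proves (i). For fixed $p=k-l$ it is $O(1/|k|)$, by (2.11). Since $\tilde H_{\eta'}(k,l)\to\hat v(p)$ at both ends of $Z_p$, Lemma 3 gives (iii).

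Differentiating (4.1) with the help of (3.1), we obtain
$$d_\eta w_{\eta,\eta'}=H_\eta\circ_{d_\eta\nu_\eta}w_{\eta,\eta'},\qquad d_{\eta'}w_{\eta,\eta'}=w_{\eta,\eta'}\circ_{d_{\eta'}\nu_{\eta'}}\tilde H_{\eta'}.\tag{9.1}$$
By (2.10), $\bar\partial_kW(k,l)$ involves only the values $W(m,l)$ with $m\in C_\eta$. Likewise, $\bar\partial_lW(k,l)$ involves only $W(k,m)$ with $m\in C_{\eta'}$. Estimate (3.3), for $H$ and for $\tilde H$, gives (ii).

Suppose that $W=0$ on $\Omega_L\times\Omega_L$, and fix $k\in C_\eta\subset\Omega_L$. The holomorphic function $w_{\eta,\eta'}(k,\cdot)$ vanishes on $C_{\eta'}$. By the second equation in (9.1), it does not depend on $\eta'$. It therefore vanishes on $\Omega_L$, and hence identically.

The first equation in (9.1) now shows that $w_{\eta,\eta'}$ does not depend on $\eta$. By the same reasoning it vanishes identically. Taking $\eta'=\eta$ gives $H_\eta=\tilde H_\eta$. By (2.5), $f=R(H_\eta,-\nu_\eta)=\tilde f$. ∎

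## 10. Proof of Proposition 1

All constants in this section are independent of $L$, which is large.

We use one elementary estimate three times. A real algebraic curve $\Gamma\subset\mathbb C^3$ of bounded degree has length at most $Cr$ inside a ball of radius $r$, because each real coordinate takes almost every value a bounded number of times on $\Gamma$. Summing over dyadic shells gives
$$\int_{\Gamma\cap\{|k|\ge L\}}\frac{|dk|}{|k|^2}\le\frac CL.\tag{10.1}$$
On the other hand, polar coordinates centred at $z_0$ show that the area term in the Cauchy–Green formula satisfies
$$\frac1\pi\iint\frac{|\bar\partial u(z)|}{|z-z_0|}\,dA(z)\le2\sup_{\text{rays from }z_0}\int|\bar\partial u|\,|dz|.\tag{10.2}$$
In each application below, a ray corresponds to a subset of a real algebraic curve whose degree is bounded by an absolute constant.

Put
$$\varepsilon=(5L^6)^{-2},\qquad M=\sup_q\Lambda_L(q)e^{-\varepsilon|q|^2}.$$
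By (i), $M$ is finite. Suppose that $M>0$. Choose $k_0,l_0\in\Omega_L$ such that $|W(k_0,l_0)|e^{-\varepsilon|q_0|^2}\ge3M/4$, where $q_0=\operatorname{Im}(k_0-l_0)$. Define
$$\Phi(p)=M^{-1}\exp(2i\varepsilon q_0p+\varepsilon|q_0|^2),\qquad V(k,l)=\Phi(k-l)W(k,l).$$
Then $|V(k_0,l_0)|\ge3/4$, and
$$|\Phi(p)|\,\Lambda_L(\operatorname{Im}p)\le e^{\varepsilon|\operatorname{Im}p-q_0|^2}\le3\qquad\text{if }|\operatorname{Im}p-q_0|\le5L^6.\tag{10.3}$$
For $k,l\in\Omega_L$ with $p=k-l$ in this range, (ii) gives
$$|V|\le3,\qquad|\bar\partial_kV|\le C|k|^{-2},\qquad|\bar\partial_lV|\le C|l|^{-2}.\tag{10.4}$$

*Step 1. Moving away from the boundary of $\Omega_L\times\Omega_L$.* Write $k_0=\rho e_1+i\tau e_2$ in a real orthonormal basis, with $\rho>\tau>0$. The parabola
$$k(z)=k_0+ze_3-\frac{z^2}{2(\rho+\tau)}(e_1-ie_2),\qquad z\in\mathbb C,$$
lies in $\Sigma_\kappa$. It lies in $\Omega_L$, because
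$$|k(z)|^2\ge|k_0|^2+|z|^2-\frac{\rho-\tau}{\rho+\tau}\operatorname{Re}z^2\ge|k_0|^2.$$
Also $|k(z)|\ge|z|$ and $|k(z)-k_0|\le|z|+|z|^2$. Define $l(z')$ from $l_0$ in the same way. Then (10.4) holds at $(k(z),l(z'))$ for $|z|,|z'|\le L^3$.

By (10.1) and (10.2), the function $z\mapsto V(k(z),l(z'))$ on the disc $|z|\le L^3$ differs by $O(1/L)$ from a holomorphic function bounded by $C$. Its values at $0$ and $2L^2$ therefore differ by $O(1/L)$. The same holds in $z'$.

After an arbitrarily small perturbation of $(k(2L^2),l(2L^2))$, we obtain $k_1,l_1$ and $p_1=k_1-l_1$ with
$$|V(k_1,l_1)|\ge\tfrac12,\qquad|k_1|,|l_1|\ge L^2,\qquad p_1^2\ne0,4E,\qquad|\operatorname{Im}p_1-q_0|\le L^6.\tag{10.5}$$

*Step 2. The limits at the ends are small.* Call $p\neq0$ *good* if $|p^2|\ge2L|p|$. A good $p$ has $|p^2|\ge4L^2>4E$. On $Z_p$ we have $|kp|=|lp|=|p^2|/2$, so the whole conic lies in $\Omega_L\times\Omega_L$.

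Apply the Cauchy–Green formula in the variable $\lambda$ of (3.4) to compare the two ends. By (10.1), (10.2) and (10.4),
$$|\Phi(p)b(p)|\le C/L\tag{10.6}$$
for every good $p$ in the range (10.3).

If $p_1$ is not good, it is the centre of a disc $\{p_1+ze:|z|\le r\}$ whose boundary consists of good points:

- If $|p_1|\ge100L$, take $e=\bar p_1/|p_1|$ and $r=10L$. On the boundary, $|(p_1+ze)^2|\ge20L|p_1|-2L|p_1|-100L^2\ge17L|p_1|$.
- If $|p_1|<100L$, take a real unit vector $e$ and $r=1000L$. On the boundary, $|(p_1+ze)^2|\ge r^2/2$.

The maximum principle for the entire function $\Phi^2b^2$ shows that (10.6) holds at $p_1$ in all cases.

*Step 3. The conic through $(k_1,l_1)$.* Choose $e\in\mathbb C^3$ with $|e|=1$, $|ek_1|\ge L^2/2$, $|el_1|\ge L^2/2$ and $e\zeta_\pm\ne0$, where $\zeta_\pm$ correspond to $p_1$. The function $z=ek$ makes $Z_{p_1}$ a two-sheeted branched covering of $\mathbb C$, with both ends over $\infty$. The preimage of
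$$\mathcal D=\{z:\ |z|>L,\ |z-ep_1|>L\}$$
lies in $\Omega_L\times\Omega_L$.

For $j=1,2$, let $\sigma_j(z)$ be the sum of $V^j$ over the two preimages of $z$. These functions are bounded and continuous on $\overline{\mathcal D}$, and smooth off the branch points. By (iii) and Step 2,
$$\sigma_1(\infty)=0,\qquad \sigma_2(\infty)=2\Phi(p_1)^2b(p_1)^2=O(L^{-2}).$$

Apply the Cauchy–Green formula in $\mathcal D$ at $z_1=ek_1$. The boundary of $\mathcal D$ has length at most $4\pi L$ and distance at least $L^2/2-L$ from $z_1$, so it contributes $O(1/L)$. The area term is $O(1/L)$ by (10.1), (10.2) and (10.4). Hence $|\sigma_j(z_1)|\le C/L$.

The two values of $V$ over $z_1$ are $\frac12\big(\sigma_1\pm(2\sigma_2-\sigma_1^2)^{1/2}\big)$. Therefore $|V(k_1,l_1)|\le CL^{-1/2}$, which contradicts (10.5) for large $L$. Thus $M=0$. ∎

## 11. Proofs of Lemma 5 and Proposition 2

*Proof of Lemma 5.* Fix $\xi,\xi'$ and put $g(\kappa)=f_\kappa(m(\xi),m(\xi'))$. We have $m(\xi)=\kappa\gamma+O(r)$. By (C), $g$ is of exponential type in the given region, and it is bounded on the boundary uniformly in $\xi,\xi'$. By the Phragmén–Lindelöf principle it suffices to show that
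$$\limsup_{\tau\to+\infty}\tau^{-1}\log|g(i\tau)|\le0.\tag{11.1}$$

Use the components orthogonal to $\gamma$ as coordinates $z\in\mathbb C^4$ for $(\theta,\omega)\in\Sigma_1\times\Sigma_1$ near $(\gamma,\gamma)$. The functions
$$u_\tau(z)=\tau^{-1}\log|f_{i\tau}(i\tau\theta,i\tau\omega)|$$
are plurisubharmonic. On the polydisc of radius $\epsilon\le1/2$, condition (C) bounds them above by a fixed constant $A>0$. At its real points, (D) gives $u_\tau\le C\epsilon+C/\tau$.

Apply the two-constants theorem in each variable in turn. This gives
$$u_\tau(z)\le C\epsilon+C/\tau+A\sum_{j=1}^4\varpi(z_j/\epsilon),$$
where $\varpi$ is the harmonic measure of the unit circle in the unit disc slit along $[-1,1]$. The point that corresponds to $g(i\tau)$ has $z=O(1/\tau)$, and $\varpi(z_j)\to0$ as $z_j\to0$. Letting $\tau\to\infty$ and then $\epsilon\to0$ proves (11.1). ∎

*Proof of Proposition 2.* By (B), we can choose $\rho_0\ge2$ such that
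$$\frac{\pi}{|\kappa|}\int_{|m|=|\kappa|}\big(|f_\kappa(k,m)|+|f_\kappa(m,k)|\big)\,dm\le\frac C{|\kappa|}\le\frac14\tag{11.2}$$
for real $\kappa$ and $k$ with $|\kappa|\ge\rho_0$.

Fix a line (5.1) with $\rho\ge\rho_0$. For $\operatorname{Im}\kappa\ge0$, let $s(\kappa)=(\kappa^2-\rho^2)^{1/2}$ be the continuous branch with $s\sim\kappa$ at infinity. It maps the open upper half-plane onto the upper half-plane slit along $(0,i\rho]$. Near $(-\rho,\rho)$ it equals $i(\rho^2-\kappa^2)^{1/2}$, which is holomorphic and even. Put
$$\nu=\nu^\gamma_{s(\kappa),\kappa},\qquad\Delta(\kappa)=d(f_\kappa,\nu),\qquad h(\kappa)=\frac{d(f_\kappa,\nu;\,\xi+s\gamma,\xi'+s\gamma)}{\Delta(\kappa)}.$$

*Step 1. Poles and symmetry.* The numerator and denominator of $h$ are holomorphic in the upper half-plane and across $(-\rho,\rho)$, away from the poles of $f$. They are continuous up to the rest of the real axis.

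After multiplication by $(\kappa-\kappa_0)^{n(\kappa_0)}$, every term of either Fredholm series is holomorphic at $\kappa_0$. The series converge uniformly on a small circle about $\kappa_0$, and hence inside it. So both functions have at most a pole of order $n(\kappa_0)$.

For $0<\kappa\le\rho$ we have $s(-\kappa)=s(\kappa)$ and $\nu^\gamma_{s,\kappa}=\nu^{\rm tot}+\nu^\gamma_{s,-\kappa}$. By (2.5) and (2.6),
$$\Delta(\kappa)=e^{2i\delta(\kappa)}\Delta(-\kappa),\qquad h(\kappa)=h(-\kappa).\tag{11.3}$$

*Step 2. A logarithm of $\Delta$ on an outer contour.* As $|\kappa|\to\infty$, the measure $\nu$ has mass at most $2\pi^2|\kappa-s|\to0$. It is carried by points $m(\xi'')$ of Lemma 5 with $|\xi''|\le C\rho$. Hence, for $|\kappa|\ge R_1$ with $R_1$ large, $h$ is bounded and
$$\sup_{m\in\operatorname{supp}\nu}\int|f_\kappa(m,m')|\,|d\nu(m')|\le\tfrac14.$$
By (11.2), the same inequality holds for real $|\kappa|\ge\rho$. On both sets $\Delta\neq0$, and
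$$\operatorname{Log}\Delta=-\sum_{n\ge1}\frac1n\int f_\kappa(m_1,m_2)\cdots f_\kappa(m_n,m_1)\,d\nu(m_1)\cdots d\nu(m_n)$$
is a continuous logarithm. In particular, it is defined along the contour $\Gamma$ that runs from $\rho$ to $R_1$, then over the upper semicircle to $-R_1$, and then to $-\rho$.

We claim that
$$\operatorname{Log}\Delta(\rho)-\operatorname{Log}\Delta(-\rho)=2i\delta(\rho).\tag{11.4}$$
Write $S=S(\rho)$ in block form with respect to the hemispheres $\pm m\gamma>0$. Since $s(\pm\rho)=0$, we have $\Delta(\rho)=\det S_{++}$ and $\Delta(-\rho)=\det(S^{-1})_{--}$.

Jacobi's identity $\det S_{++}=\det S\cdot\det(S^{-1})_{--}$ holds for each operator $I+z(S-I)$, $0\le z\le1$. By (11.2), the three operators in it stay within distance $1/3$ of the identity. By continuity in $z$, the identity also holds for the traces of their principal logarithms. This is (11.4).

*Step 3. Counting zeros.* Apply the argument principle to $\Delta$ in the upper half-disc of radius $R_1$, indented above the zeros and poles in $(-\rho,\rho)$. The contributions to the variation of the argument are as follows.

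- The contour $\Gamma$ contributes $-2\delta(\rho)$, by (11.4).
- The straight parts of $(-\rho,\rho)$ contribute $2\delta(\rho)-2\delta(+0)$, by (11.3). The limit $\delta(+0)$ exists because $\Delta$ is meromorphic at $0$.
- The indentation at $\kappa_0$ contributes $-\pi\operatorname{ord}_{\kappa_0}\Delta$.

Adding $N$ to both sides of the resulting identity gives
$$\sum_{\operatorname{Im}\kappa_0>0}\big(\operatorname{ord}_{\kappa_0}\Delta+n(\kappa_0)\big)+\frac12\sum_{-\rho<\kappa_0<\rho}\big(\operatorname{ord}_{\kappa_0}\Delta+n(\kappa_0)\big)=N-\frac{\delta(+0)}\pi.\tag{11.5}$$
By Step 1, every term on the left is nonnegative. Hence $\delta(+0)\le\pi N$.

If equality holds, every term vanishes, so $h$ has no poles. By (11.3), $h$ takes equal values on the two sides of the slit. It is therefore a bounded holomorphic function of $s$ in the whole upper half-plane, continuous up to the boundary.

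For $s\ge0$ it equals $h_\gamma$ by definition. For $s<0$ we have $\kappa<0$, and (2.5), (2.6) give $R(f_\kappa,\nu^\gamma_{s,\kappa})=R(f_{|\kappa|},\nu^\gamma_{s,|\kappa|})$. So it equals $h_\gamma$ there as well. ∎

## 12. Proofs of Lemma 7 and Proposition 3

*Proof of Lemma 7.* By (11.2), the Neumann series for (2.7) converges for large $\kappa$ and gives $|Q_\gamma|\le C/\kappa$.

For the same cap $\nu$, put $h=R(f,\nu)$, $\tilde h=R(\tilde f,\nu)$ and $g=f-\tilde f$. Then
$$h-\tilde h-g=h\circ_\nu g+g\circ_\nu\tilde h+h\circ_\nu g\circ_\nu\tilde h.$$
The integrals of $|h|$ and $|\tilde h|$ against $|d\nu|$, in either variable, are $O(1/\kappa)$. This proves (6.2).

Next we show that the first derivatives of $f_\kappa(\kappa\theta,\kappa\omega)$ in $(\kappa,\theta,\omega)$ are $O(\kappa)$ for large real $\kappa$ and real $\theta,\omega$. For the angular derivatives this follows from (C) and Cauchy's estimate on discs of radius $c/\kappa$.

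For the derivative in $\kappa$, let $B(\kappa)$ be the operator on $L^2(\mathbb S^2)$ with kernel $\pi i\kappa f_\kappa(\kappa\theta,\kappa\omega)$. In the region of (C), the function $\kappa e^{2ia\kappa}B(\kappa)$ grows at most polynomially. By (11.2) it is bounded on the boundary. Hence it is bounded throughout, and $\|B(\kappa)\|\le1/2$ for $0\le\operatorname{Im}\kappa\le1$ and $|\kappa|$ large.

In these half-strips $R(f_\kappa,\nu^{\rm tot})(\kappa\theta,\kappa\omega)$ is therefore holomorphic and $O(|\kappa|)$. For real $\kappa$ it equals $f_{-\kappa}(\kappa\theta,\kappa\omega)$, by (2.5) and (2.6). So $f_\kappa(\kappa\theta,\kappa\omega)$ continues to $|\operatorname{Im}\kappa|\le1$ for large $|\kappa|$, with the bound $C|\kappa|$. Cauchy's estimate applies.

Finally, on a line (5.1), parametrize the cap $\{m\gamma>s\}$ by the azimuth and the polar angle $u\arccos(s/\kappa(s))$, $0\le u\le1$. The points of the cap and the density of $\nu$ have $s$-derivatives bounded by a power of $\kappa$. Termwise differentiation of the Neumann series, with (11.2), gives the second bound in (6.1). The opposite cap is treated in the same way. ∎

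*Proof of Proposition 3.* Enlarge $\rho_0$ so that Lemma 7 applies for $\kappa\ge\rho_0$. Let $\ell$ be a line of radius $\rho\ge\rho_0$. By Proposition 2, $h_\gamma$ and $h_{-\gamma}$ extend boundedly to the upper and lower half-planes of $s$, respectively. Their jump is $J=Q_\gamma-Q_{-\gamma}$, which is locally Lipschitz and square integrable by (6.1).

Subtracting the Cauchy integral of $J$ leaves an entire function bounded by $C(1+|\operatorname{Im}s|^{-1/2})$. By the mean value property it is bounded, so it is a constant $c_\ell$. The Plemelj formulas give, on $\ell$,
$$f=c_\ell-\frac12(Q_\gamma+Q_{-\gamma})+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{J(t)\,dt}{t-s}.\tag{12.1}$$
For amplitudes of potentials, dispersion relations of this kind appear in [F] and [HN].

If $|J(t)|\le A/\kappa(t)$ and $|J'(t)|\le C\kappa(t)^{n_0}$, then for $0<\epsilon\le1$ and $\kappa=\kappa(s)$,
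$$\Big|\mathrm{p.v.}\!\int\frac{J(t)\,dt}{t-s}\Big|\le\frac{CA}\kappa\Big(1+\log\frac\kappa\epsilon\Big)+C\epsilon\kappa^{n_0}.\tag{12.2}$$
To see this, split the integral at $|t-s|=\epsilon$ and $|t-s|=\kappa/2$.

(a) Taking $\epsilon=\kappa^{-n_0-1}$ gives
$$|f-c_\ell|\le C\kappa^{-1}\log\kappa\quad\text{on }\ell,\tag{12.3}$$
with $C$ independent of $\ell$.

Fix $p=k-l\ne0$. In the variable $(k+l)/2$, the lines (5.1) are the straight lines of the plane orthogonal to $p$. Any two of them are crossed by a third line that is arbitrarily far from the origin. Applying (12.3) at the two crossing points shows that $c_\ell$ depends only on $p$. Call it $u(p)$.

Every real pair $(k,l)$ with $\kappa\ge\rho_0$ is the point $s=0$ of a line of radius $\kappa$: take $\gamma$ orthogonal to $k$ and $l$. Hence
$$f_\kappa(k,l)=u(k-l)+O(\kappa^{-1}\log\kappa),\qquad k\ne l.$$
Thus $u$ is continuous off the origin, and $|u(p)|\le C\langle p\rangle^{-\mu}$. By (2.6) and (11.2), $f-f^\dagger=O(1/\kappa)$, so $\overline{u(p)}=u(-p)$. Therefore $u=\hat v$ for a real continuous $v$.

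To find the support of $v$, let $e\in\mathbb S^2$, let $p\in\mathbb R^3$ be not parallel to $e$, and let $\theta\in\mathbb S^2$ be orthogonal to both. For $z\in\mathbb C$ put $p_z=p+ze$ and
$$k,\,l=(\kappa^2-p_z^2/4)^{1/2}\theta\pm p_z/2.$$
By (C) and Vitali's theorem, $f_\kappa(k,l)$ converges as $\kappa\to+\infty$ to an entire function of $z$. This function extends $u(p+ze)$ and is bounded by $Ce^{a|\operatorname{Im}z|}$. The one-dimensional Paley–Wiener theorem and Fubini's theorem give $v(x)=0$ for $|xe|>a$.

Since $e$ is arbitrary, $v$ satisfies (1.2). The asymptotic formula extends to $k=l$ by continuity.

(b) Let $f$ and $\tilde f$ be the two families, and put
$$M(r)=\sup_{\kappa\ge r}\ \sup_{\mathcal M_{\kappa^2}}|f-\tilde f|.$$
This is finite by (B). Take a real pair $k\ne l$ with $\kappa\ge r$, and a line of radius $\kappa$ through it. Subtract the two formulas (12.1) at $s=0$. The constants $c_\ell$ cancel, and $\kappa(t)\ge r$ along the whole line. By (6.1), (6.2) and (12.2),
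$$|f-\tilde f|(k,l)\le\frac{C_1M(r)}\kappa\Big(1+\log\frac\kappa\epsilon\Big)+C\epsilon\kappa^{n_0}.$$

Choose $\epsilon=e^{-\kappa/(4C_1)}$. For large $r$ the first term is at most $M(r)/2$. Taking the supremum, we obtain $M(r)\le Ce^{-cr}$.

For fixed $\theta,\omega\in\mathbb S^2$, the function $e^{2ia\kappa}(f-\tilde f)_\kappa(\kappa\theta,\kappa\omega)$ is bounded and holomorphic in $\{\operatorname{Im}\kappa>0,\ |\kappa|>R_0\}$, with $R_0$ common to both families. We have just shown that it decays exponentially along the positive axis.

The map $\kappa\mapsto\kappa+R_0^2/\kappa$ turns it into a bounded holomorphic function in the upper half-plane whose logarithmic integral diverges. Hence it vanishes. By analytic continuation, $f_\kappa=\tilde f_\kappa$ for all $\kappa>0$. ∎
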